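# Averaging Rankings Proportionally for Every Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer, Peters, and Wąs (2024) showed how to average two weighted rankings: each ranking wins a proportional share of the pairs on which the two disagree. They asked what can be guaranteed for general profiles, for groups of similar rankings, and for binary decisions under other constraints.

We prove that the two-ranking guarantee extends exactly to all profiles and all groups. If the input rankings disagree on $k$ pairs, then there is an output ranking such that every group of weight $\alpha$ lying within $\rho$ swaps of some ranking has a member within $\rho+(1-\alpha)(k+1)$ swaps of the output. The same output reverses at most $(1-\alpha)(k+1)$ of the pairs on which the group is unanimous. We then characterize the constraints under which guarantees of this kind exist: the feasible set must be well-graded, and this is also sufficient. Finally, we determine the optimal guarantee for every $\alpha$ and $\rho$ as the number of alternatives grows, and we discuss computation.

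## 1 Introduction

Suppose a leaderboard combines many benchmarks into one ranking of $m$ systems. Benchmarks carrying 40% of the weight test the same skill, and they rank the systems almost, but not exactly, alike. These benchmarks should together have 40% of the influence on the result, just as they would if they were identical.

Lederer, Peters, and Wąs (2024) began the study of such proportionality requirements. They measure influence by the *swap distance*, which counts on how many of the $K=\binom m2$ pairs of alternatives two rankings disagree. Their central axiom, *2-Rankings-Proportionality* (2RP), concerns two input rankings that disagree on $k$ pairs. It requires that a ranking of weight $\alpha$ wins $\alpha k$ of these pairs, rounded to a nearest integer. The Squared Kemeny rule satisfies 2RP. On general profiles, however, they could only bound its distance to a ranking of weight $\alpha$ by $\sqrt{(1-\alpha)/\alpha}\cdot K$.

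Lederer (2026) showed that Squared Kemeny can indeed ignore a ranking that deserves representation. He gave rules under which every ranking of weight $\alpha$ agrees with the output on $\lfloor\alpha K\rfloor$ pairs. His strongest representation axiom, *strong proportional justified representation* (sPJR), asks that for every group of weight $\alpha$, at least $\lfloor\alpha K\rfloor$ pairs of the output are supported by some member. His rules also give each such group an average agreement of about $\alpha K/4$. Aziz, Lederer, and Sharara (2026) extended sPJR to position-dependent utilities.

These guarantees leave two gaps.

- They count pairs on which all inputs agree as representation, so they do not imply 2RP. If two rankings of equal weight disagree on a third of the pairs, then sPJR allows us to copy one of them.
- They give little to groups like the benchmarks above. Even if all inputs are within $2m$ swaps of one ranking, sPJR can allow the reverse of that ranking (Example 3.2).

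### From Two Rankings to All Profiles

Our main result closes both gaps. Call a pair *disputed* if the input rankings do not all order it in the same way.

**Theorem 3.3.** *For every profile with $k$ disputed pairs, there is a ranking $\rhd$ such that the following holds for every group of input rankings, where $\alpha$ is the weight of the group.*

1. *$\rhd$ reverses at most $(1-\alpha)(k+1)$ of the pairs on which the group is unanimous.*
2. *If all members are within $\rho$ swaps of some ranking, then some member is within $\rho+(1-\alpha)(k+1)$ swaps of $\rhd$.*

The theorem holds for every $m$ and has no error term. On two rankings, it gives 2RP up to the direction of rounding. Part 1 strengthens sPJR. Part 2 is an additive analogue of *full justified representation* (FJR; Peters, Pierczyński, and Skowron, 2021). It also implies Lederer's average guarantee, up to an additive constant.

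Earlier constructions fill the output position by position. We instead repeatedly replace a group of voters by a single voter located among them. When no further replacement is possible, the remaining voters are so far apart that their demands can be met one at a time.

The argument builds on two known ideas. We form groups as in the Greedy Cohesive Rule of Peters et al. (2021), which Caragiannis, Micha, and Shah (2024) adapted to metric clustering. Our merging step resembles classical covering arguments in which several balls are replaced by one whose radius is the sum of their radii (Goodman and Goodman, 1945). On a line segment, a distance guarantee similar to part 2 was studied by Aziz, Lam, Lee, and Walsh (2021).

### Binary Issues Under Constraints

Lederer et al. (2024) close by viewing rank aggregation as a case of deciding binary issues under constraints. Work on that problem treats unconstrained issues (Skowron and Górecki, 2022), lets entitlements depend on the constraints (Masařík, Pierczyński, and Skowron, 2023), or approximates the axioms (Chingoma, Grandi, and Novaro, 2024).

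We determine when the undiminished guarantees above are available (Theorem 3.7). Each of them is satisfiable on all profiles if and only if any two feasible outcomes are joined by a shortest path of feasible single-issue changes. In particular, a domain that admits proportional averages of two outcomes admits them for any number of outcomes.

The same method applies to fixed linear ranking rules. Baharav, Boehmer, Flanigan, and Wittmann (2026) proved that a proportional scoring vector exists when items are drawn from a spherically symmetric distribution. We prove existence for every absolutely continuous distribution, and for groups (Theorem 3.8).

### Optimal Guarantees for Many Alternatives

For large $m$, we find the best possible trade-off between the weight $\alpha$ of a group, its radius $\rho$, and its distance to the output. With distances normalized to $[0,1]$, it is $1-\alpha$ for minorities, however diverse they are. For majorities, it is $1-\alpha+(2\alpha-1)\min\{\rho,\frac12\}$ (Theorem 4.1).

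## 2 The Model

Let $E$ be a finite set of binary *issues*, and let $X\subseteq\{0,1\}^E$ be a nonempty set of feasible *outcomes*. We write $d$ for the Hamming distance. The domain $X$ is *well-graded* (Doignon and Falmagne, 1997) if any $x,y\in X$ are joined by a path in $X$ of $d(x,y)$ steps, each changing one issue. Such a *shortest path* never changes an issue on which $x$ and $y$ agree.

Our main domain is the set $\mathcal R$ of rankings of $m\ge2$ alternatives. Its issues are the $K=\binom m2$ pairs of alternatives, and $d$ is the swap distance. It is well-graded, because two distinct rankings always disagree on a pair that is adjacent in the first one.

A *profile* consists of voters $N=\{1,\dots,n\}$ with outcomes $x_i\in X$, not necessarily distinct, and weights $w_i>0$ that sum to $1$. A *group* is a nonempty set $S\subseteq N$, and $w(S)$ is its total weight. For a group $S$ and an outcome $x$, we define:

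- $\operatorname{dis}(S)$, the number of issues on which $S$ is not unanimous;
- $\operatorname{err}(S,x)$, the number of issues on which $S$ is unanimous and $x$ takes the other value;
- $\operatorname{rad}(S,x)=\max_{i\in S}d(x_i,x)$.

Note that $\operatorname{err}(\{i\},x)=d(x_i,x)$. We write $k=\operatorname{dis}(N)$ for the number of *disputed* issues. An outcome $x$ *respects unanimity* if $\operatorname{err}(N,x)=0$.

## 3 Axiomatic Analysis

We first define two axioms and relate them to earlier ones. We then show that they are jointly satisfiable for rankings. Finally, we characterize the domains on which each is satisfiable.

### 3.1 Two Proportionality Axioms

Both axioms allow the voters outside a group $S$ to cost that group at most $(1-w(S))(k+1)$ issues. Using $k+1$ instead of $k$ corresponds to the Droop quota.

**Disputed-Pairs Proportionality (DPP).** An outcome $x$ satisfies DPP if, for every group $S$,
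$$\operatorname{err}(S,x)\le(1-w(S))(k+1).$$

**Full Proportionality (FP).** An outcome $x$ satisfies FP if, for every group $S$ and every *proposal* $c\in X$ that respects unanimity, some $i\in S$ has
$$d(x_i,x)\le\operatorname{rad}(S,c)+(1-w(S))(k+1).$$

For rankings, Lemma 3.6 below shows that every proposal can be replaced by one that respects unanimity and is at least as close to every voter. In that domain, FP therefore covers all proposals.

**Proposition 3.1.** *Let $X=\mathcal R$.*

1. *DPP implies sPJR.*
2. *If $n=2$ and $x$ satisfies either axiom, then $x$ agrees with $x_i$ on $\lfloor w_ik\rfloor$ or $\lceil w_ik\rceil$ of the disputed pairs.*
3. *Under FP, every group of weight $\alpha$ has a member who agrees with $x$ on at least $(\alpha(K+1)-1)/2$ pairs. The weighted average agreement of the group is at least $\alpha(K+1)/4-1/2$.*

*Proof.* For 1, let $\alpha=w(S)$. The number of pairs of $x$ that some member of $S$ supports is $K-\operatorname{err}(S,x)\ge\alpha(K+1)-1$. This is an integer larger than $\alpha K-1$, so it is at least $\lfloor\alpha K\rfloor$.

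For 2, both axioms give $d(x_i,x)\le(1-w_i)(k+1)$. If voter $i$ wins $a_i$ disputed pairs, then $a_i\ge w_i(k+1)-1>w_ik-1$. Since $a_1+a_2=k$, we get $|a_i-w_ik|<1$.

For 3, let $y$ be the largest agreement of a member of $S$ with $x$, and let $c$ be the reverse of $x$. Then $\operatorname{rad}(S,c)=y$, so FP gives $K-y\le y+(1-\alpha)(K+1)$. This is the first claim. Applied to the worst-off voters, it shows that the $\beta$-quantile of agreement is at least $(\beta(K+1)-1)/2$. Averaging over $\beta\in(0,\alpha]$ gives the second claim. ∎

The quota is tight. Take two rankings at distance $k$, and let $w_2=(j+\frac12)/(k+1)$ for some $j\in\{0,\dots,k\}$. The axioms then bound the two distances by $j$ and $k-j$. Neither bound can be lowered, because the two distances sum to at least $k$.

**Example 3.2.** Let $c$ be the ranking $a_1,\dots,a_m$. For each $p<q$, introduce a voter of weight $1/K$ who ranks $a_q$ first, $a_p$ second, and the other alternatives as in $c$. Every voter is within $2m-3$ swaps of $c$.

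Nevertheless, the reverse of $c$ satisfies sPJR. To see this, let $U$ be the set of alternatives that some member of a group $S$ ranks first or second. Every pair within $U$ is ordered opposite to $c$ by some member. The group therefore supports at least $\binom{|U|}2\ge|S|=w(S)K$ pairs of the reverse of $c$.

In contrast, FP for the group $N$ forces the output to lie within $4m-6$ swaps of $c$.

### 3.2 Existence of Proportional Rankings

We can now state our main result formally.

**Theorem 3.3.** *For every profile of rankings, some ranking satisfies both DPP and FP.*

For the proof, we replace weights by *budgets* $b_i>0$ with an arbitrary sum, and write $b(S)=\sum_{i\in S}b_i$. We say that an outcome $c$ *represents* a group $S$ if
$$\operatorname{err}(T,c)\le b(S\setminus T)\qquad\text{for all nonempty }T\subseteq S.$$
Taking $T=S$ shows that such a $c$ follows $S$ wherever $S$ is unanimous. For the budgets $b_i=(k+1)w_i$, representing $N$ is the same as satisfying DPP.

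Our first lemma allows us to replace groups by single voters.

**Lemma 3.4.** *Let $S_1,\dots,S_r$ partition $N$, and let $c_j$ represent $S_j$ for each $j$. Consider the contracted profile with $r$ voters, where voter $j$ has outcome $c_j$ and budget $b(S_j)$. It has at most $k$ disputed issues. Every outcome that represents the set of all its voters also represents $N$.*

*Proof.* Each $c_j$ respects the unanimous issues of $N$, which gives the first claim.

Let $x$ represent all voters of the contracted profile. Fix a group $T\subseteq N$, and let $J=\{j:T\cap S_j\ne\emptyset\}$. Consider an issue counted by $\operatorname{err}(T,x)$. If every $c_j$ with $j\in J$ agrees with $T$ on this issue, then it is counted by $\operatorname{err}(J,x)$ in the contracted profile. Otherwise, it is counted by $\operatorname{err}(T\cap S_j,c_j)$ for some $j\in J$. Hence
$$\operatorname{err}(T,x)\le\sum_{j\notin J}b(S_j)+\sum_{j\in J}b(S_j\setminus T)=b(N\setminus T).\qquad∎$$

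The next lemma is the main step.

**Lemma 3.5.** *If $X$ is well-graded and $b(N)\ge k+1$, then some outcome represents $N$.*

*Proof.* We use induction on $n$ and write $B=b(N)$. For $n=1$, take $x_1$.

For $n=2$, take the outcome $x$ at distance $\min\{k,\lfloor b_2\rfloor\}$ from $x_1$ on a shortest path to $x_2$. It respects unanimity, and $d(x_1,x)\le b_2$. Moreover, either $x=x_2$ or $d(x_2,x)=k-\lfloor b_2\rfloor<k+1-b_2\le b_1$.

Now let $n\ge3$. Call a group $S$ *mergeable* if $2\le|S|<n$ and $b(S)\ge\operatorname{dis}(S)+1$.

**Case 1: Some group $S$ is mergeable.** By induction, some outcome represents $S$. Every other voter is represented by their own outcome. The contracted profile has fewer than $n$ voters, total budget $B$, and at most $k$ disputed issues. The claim follows from the induction hypothesis and Lemma 3.4.

**Case 2: No group is mergeable.** We first find an outcome $x$ that respects unanimity and satisfies
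$$d(x_j,x)\le B-b_j\qquad\text{for all }j\in N.\tag{1}$$
If $x_1$ satisfies (1), take $x=x_1$. Otherwise, choose $i$ with $d(x_i,x_1)>B-b_i$. Let $x$ be the outcome at distance $\lfloor B-b_i\rfloor$ from $x_i$ on a shortest path to $x_1$. Then $x$ respects unanimity, and (1) holds for $i$.

Consider any $j\ne i$. A disputed issue contributes $0$ or $2$ to the sum of the pairwise distances between $x_i$, $x_j$, and $x$. Every other issue contributes $0$. Thus
$$d(x_i,x_j)+d(x_i,x)+d(x_j,x)\le2k.$$
Since $\{i,j\}$ is not mergeable, we have $d(x_i,x_j)>b_i+b_j-1$. By construction, $d(x_i,x)>B-b_i-1$. It follows that
$$d(x_j,x)<2k+2-B-b_j\le B-b_j,$$
which proves (1).

It remains to check that $x$ represents $N$. Singletons are covered by (1), and $\operatorname{err}(N,x)=0$. Let $2\le|T|<n$. Every issue counted by $\operatorname{err}(T,x)$ is disputed in $N$ but not in $T$. Since $T$ is not mergeable,
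$$\operatorname{err}(T,x)\le k-\operatorname{dis}(T)<k+1-b(T)\le b(N\setminus T).\qquad∎$$

Our last lemma is specific to rankings. It is a quantitative form of the standard exchange argument showing that Kemeny's rule respects unanimous pairs.

**Lemma 3.6.** *For every group $T$ and ranking $c$, there is a ranking $c'$ such that $\operatorname{err}(T,c')=0$ and $d(x_i,c')\le d(x_i,c)-\operatorname{err}(T,c)$ for all $i\in T$.*

*Proof.* Let $P$ be the strict partial order of pairs on which $T$ is unanimous. Suppose that $\operatorname{err}(T,c)>0$. Among the pairs $(a,a')\in P$ for which $c$ places $a'$ above $a$, choose one with the fewest alternatives in between.

Let $z$ lie between $a'$ and $a$ in $c$. By minimality, neither $(a,z)$ nor $(z,a')$ is in $P$. By transitivity, neither $(a',z)$ nor $(z,a)$ is in $P$. Exchanging the positions of $a$ and $a'$ therefore lowers $\operatorname{err}(T,\cdot)$ by exactly $1$.

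The exchange corrects the pair $\{a,a'\}$ for every $i\in T$. For each $z$ in between, voter $i$ disagreed with $c$ on at least one of $\{a',z\}$ and $\{z,a\}$, since otherwise $i$ would rank $a'$ above $a$. The exchange reverses both of these pairs, so the number of disagreements on them does not increase. No other pair changes. The distance of voter $i$ thus drops by at least $1$. Repeating this step proves the lemma. ∎

*Proof of Theorem 3.3.* Set $b_i=(k+1)w_i$, and define the *value* of a group $S$ with proposal $c$ as
$$\operatorname{val}(S,c)=b(S)-\operatorname{rad}(S,c).$$
Choose a pair $(S_1,c_1)$ of maximum value, remove the voters in $S_1$, and repeat with the remaining voters. This yields a partition $S_1,\dots,S_r$ of $N$ and rankings $c_1,\dots,c_r$.

**Step 1: $c_j$ represents $S_j$.** Suppose that some nonempty $T\subseteq S_j$ has $\operatorname{err}(T,c_j)>b(S_j\setminus T)$. Lemma 3.6 gives a ranking $c'$ with $\operatorname{rad}(T,c')<\operatorname{rad}(S_j,c_j)-b(S_j\setminus T)$. Then $\operatorname{val}(T,c')>\operatorname{val}(S_j,c_j)$, which contradicts the choice of $(S_j,c_j)$.

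**Step 2: DPP.** The contracted profile has total budget $k+1$ and at most $k$ disputed pairs. By Lemma 3.5, some ranking $x$ represents all its voters. In particular,
$$d(c_j,x)\le k+1-b(S_j)\qquad\text{for all }j.\tag{2}$$
By Lemma 3.4, $x$ also represents $N$, so it satisfies DPP.

**Step 3: FP.** Fix a group $T$ and a proposal $c$. Let $j$ be the first index with $T\cap S_j\ne\emptyset$, and let $i\in T\cap S_j$. All of $T$ was still available when $S_j$ was chosen, so $\operatorname{val}(S_j,c_j)\ge\operatorname{val}(T,c)$. By (2),
$$d(x_i,x)\le\operatorname{rad}(S_j,c_j)+k+1-b(S_j)\le k+1-\operatorname{val}(T,c).$$
The right-hand side equals $\operatorname{rad}(T,c)+(1-w(T))(k+1)$. ∎

FP is preserved when no voter's distance increases. Hence there is always a Pareto efficient ranking that satisfies FP.

### 3.3 Characterization of Proportional Domains

We now ask which constraints other than transitivity allow for proportional outcomes.

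**Theorem 3.7.** *For every domain $X\subseteq\{0,1\}^E$, the following are equivalent.*

1. *$X$ is well-graded.*
2. *Every profile has an outcome satisfying DPP.*
3. *Every profile has an outcome satisfying FP.*
4. *Every two-voter profile has an outcome $x$ with $d(x_i,x)\le(1-w_i)(k+1)$ for $i=1,2$.*

*Proof.* Lemma 3.5 shows that 1 implies 2.

To see that 1 implies 3, run the greedy procedure from the proof of Theorem 3.3, allowing only proposals that respect unanimity. The outcomes $c_1,\dots,c_r$ then disagree on at most $k$ issues. Lemma 3.5 gives an outcome satisfying (2), and Step 3 applies unchanged.

Each of 2 and 3 implies 4 by considering singleton groups.

Finally, assume 4, and let $x_1,x_2\in X$ have distance $k\ge2$. Set $w_2=3/(2k+2)$ and $w_1=1-w_2$. We obtain $x\in X$ with $d(x_1,x)\le1$ and $d(x_2,x)\le k-1$. By the triangle inequality, both bounds hold with equality. Induction on $k$ now yields a shortest path from $x_1$ to $x_2$ in $X$. ∎

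Well-graded domains include:

- the rankings that obey a fixed set of precedence constraints;
- partial orders, semiorders, and interval orders (Doignon and Falmagne, 1997);
- every family of sets that is closed under taking subsets, such as the sets of projects that fit into a budget.

The argument also has a continuous version. In the model of Baharav et al. (2026), items are drawn independently from an absolutely continuous distribution on $\mathbb R^q$, where $q\ge2$. A unit vector $\theta$ ranks items $z$ by the score $\langle\theta,z\rangle$. Let $\delta(\theta,\psi)$ be the probability that $\theta$ and $\psi$ order two random items differently. This is also their expected normalized swap distance on a batch of any size.

**Theorem 3.8.** *For every such distribution and all unit vectors $\theta_1,\dots,\theta_n$ with weights $w_1,\dots,w_n$, there is a unit vector $\theta$ with the following property. For every group $S$ and unit vector $\psi$, some $i\in S$ has*
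$$\delta(\theta_i,\theta)\le\max_{j\in S}\delta(\theta_j,\psi)+1-w(S).$$
*In particular, every voter $i$ agrees with $\theta$ on at least a $w_i$ fraction of the pairs in expectation.*

*Proof.* Under any fixed vector, ties have probability zero. Thus $\delta$ is a continuous pseudometric. Along a shortest great-circle arc, the order of two random items almost surely changes at most once, so $\delta$ is additive along such arcs. Also, the pairwise distances between any three vectors sum to at most $2$, by the same counting as in Lemma 3.5.

We first show by induction on $n$ that some $\theta$ satisfies $\delta(\theta_i,\theta)\le1-w_i$ for all $i$. The case $n=1$ is trivial.

Suppose that $\delta(\theta_i,\theta_j)\le w_i+w_j$ for two distinct voters. Choose a point on a shortest arc between them that is within $w_j$ of $\theta_i$ and within $w_i$ of $\theta_j$. Replace the two voters by this point, with weight $w_i+w_j$. The claim follows from the induction hypothesis and the triangle inequality.

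Otherwise, either $\theta=\theta_1$ works, or $\delta(\theta_i,\theta_1)>1-w_i$ for some $i$. In the latter case, choose $\theta$ on a shortest arc from $\theta_i$ to $\theta_1$ with $\delta(\theta_i,\theta)=1-w_i$. Every $j\ne i$ then has
$$\delta(\theta_j,\theta)<2-(w_i+w_j)-(1-w_i)=1-w_j.$$

For groups, run the greedy procedure with the value $w(S)-\max_{j\in S}\delta(\theta_j,\psi)$. The maxima exist because the sphere is compact. Apply the statement just proved to the chosen vectors, weighted by their groups, and conclude as in Step 3 of the proof of Theorem 3.3. ∎

Unlike the angular mean used by Baharav et al., our vector depends on the item distribution.

## 4 Proportionality Guarantees

We return to rankings and ask for the best possible dependence on the radius of a group when $m$ is large. In this section, we normalize distances by writing $\bar d=d/K$ and $\rho(S,c)=\operatorname{rad}(S,c)/K$. Let $\varepsilon_m=\sqrt{2\ln(2m)/m}$, and define
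$$G(\alpha,\rho)=\begin{cases}1-\alpha&\text{if }\alpha\le\frac12,\\[2pt]\frac12-(2\alpha-1)\max\{\frac12-\rho,\,0\}&\text{if }\alpha\ge\frac12.\end{cases}$$

We call a continuous function $H$ on $[0,1]^2$ *achievable* if there is a sequence $\eta_m\to0$ such that every profile on $m$ alternatives has a ranking $x$ with the following property. Whenever $w(S)\ge\alpha$ and $\rho(S,c)\le\rho$ for some $c$, some $i\in S$ has $\bar d(x_i,x)\le H(\alpha,\rho)+\eta_m$.

**Theorem 4.1.** *The function $G$ is achievable with $\eta_m=\varepsilon_m+1/m$. Conversely, if $H$ is achievable and $H(\alpha,0)\le1-\alpha$ for all $\alpha$, then $H\ge G$.*

The condition in the converse says only that identical rankings receive their proportional share. Subject to it, one function is optimal for all weights and radii at once. Both directions of the proof use the following way of adding noise to a ranking.

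**Lemma 4.2.** *For every ranking $c$ and $t\in[0,1]$, there is a random ranking $Z$ such that every fixed ranking $y$ satisfies*
$$\mathbb E\,\bar d(y,Z)=\tfrac12-t\big(\tfrac12-\bar d(y,c)\big).$$
*Moreover, $\bar d(y,Z)$ differs from its mean by more than $\varepsilon_m$ with probability at most $1/m$.*

*Proof.* Give each alternative an independent label. The label is $0$ with probability $\sqrt t$, and otherwise it is uniform on $[-1,1]$. Sort the alternatives by label, breaking ties according to $c$.

With probability $t$, both alternatives of a given pair have label $0$, and then the pair is ordered as in $c$. Otherwise, both orders are equally likely by symmetry. This gives the mean.

Changing one label changes $\bar d(y,Z)$ by at most $(m-1)/K=2/m$. The bounded differences inequality (McDiarmid, 1989) therefore bounds the deviation probability by $2\exp(-m\varepsilon_m^2/2)=1/m$. ∎

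*Proof of Theorem 4.1.* **Step 1: Achievability.** Choose a group $S^*$ of weight $\alpha^*\ge\frac12$ and a ranking $c^*$ that maximize
$$\tau=(2\alpha^*-1)\big(\tfrac12-\rho(S^*,c^*)\big).$$
Let $t=2\alpha^*-1$ if $\tau>0$, and let $t=0$ otherwise. Apply Lemma 4.2 to $c^*$ and $t$.

Call voter $i$ *typical* if $\bar d(x_i,Z)$ exceeds its mean by at most $\varepsilon_m$. The atypical voters have expected weight at most $1/m$. Fix a realization $x$ of $Z$ in which their weight is at most $1/m$.

The function $G$ is nonincreasing in $\alpha$ and nondecreasing in $\rho$. It thus suffices to consider a group $S$ and a proposal $c$ with $\alpha=w(S)$ and $\rho=\rho(S,c)$. By the definitions of $G$ and $\tau$,
$$G(\alpha,\rho)\ge1-\alpha\qquad\text{and}\qquad G(\alpha,\rho)\ge\tfrac12-\max\{\tau,0\}.$$
If $S$ has no typical member, then $\alpha\le1/m$ and the claim is trivial. Otherwise, there are three cases.

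- If $\tau\le0$, a typical member has distance at most $\frac12+\varepsilon_m$.
- If $\tau>0$ and $S$ contains a typical member of $S^*$, this member has distance at most $\frac12-\tau+\varepsilon_m$.
- If $\tau>0$ and $S$ contains no typical member of $S^*$, then $\alpha\le1-\alpha^*+1/m$. A typical member of $S$ has distance at most $\frac{1+t}2+\varepsilon_m=\alpha^*+\varepsilon_m\le1-\alpha+1/m+\varepsilon_m$.

In each case, the distance is at most $G(\alpha,\rho)+\varepsilon_m+1/m$.

**Step 2: Optimality.** By continuity, we may assume that $0<\alpha<1$. Let $c$ be any ranking, and let $\overleftarrow c$ be its reverse.

If $\alpha\le\frac12$, give weight $1-\alpha$ to $c$ and weight $\alpha$ to $\overleftarrow c$. The output must be within $\alpha+\eta_m$ of $c$, so its distance to $\overleftarrow c$ is at least $1-\alpha-\eta_m$. Letting $m\to\infty$ gives $H(\alpha,\rho)\ge1-\alpha$.

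If $\alpha>\frac12$, let $\rho_0=\min\{\rho,\frac12\}$, and take $Z$ from Lemma 4.2 for $c$ and $t=1-2\rho_0$. Give weight $1-\alpha$ to $\overleftarrow c$, and spread the weight $\alpha$ according to the distribution of $Z$. The output $x$ must be within $\alpha+\eta_m$ of $\overleftarrow c$, so $\bar d(c,x)\ge1-\alpha-\eta_m$. Hence
$$\mathbb E\,\bar d(x,Z)\ge\rho_0+(1-2\rho_0)(1-\alpha)-\eta_m=G(\alpha,\rho)-\eta_m.$$
We also have $\mathbb E\,\bar d(c,Z)=\rho_0$.

By Lemma 4.2, some group of weight at least $\alpha(1-2/m)$ lies within $\rho_0+\varepsilon_m$ of $c$, while all its members have distance at least $G(\alpha,\rho)-\eta_m-\varepsilon_m$ from $x$. Letting $m\to\infty$ and using the continuity of $H$ gives $H(\alpha,\rho)\ge G(\alpha,\rho)$. ∎

Since $G(\alpha,\rho)\le1-\alpha(1-\rho)$, Theorem 4.1 also gives a multiplicative form of FJR up to a vanishing error. If all members of a group of weight $\alpha$ agree with some proposal on a $\beta$ fraction of the pairs, then some member agrees with the output on an $\alpha\beta-o(1)$ fraction. Moreover, $G(1,\rho)=\rho$ for $\rho\le\frac12$, so the coefficient of the radius in FP cannot be replaced by a smaller constant.

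## 5 Computation

The proof of Theorem 3.3 optimizes over all $m!$ proposals. This is the only obstacle to an efficient algorithm.

**Theorem 5.1.** *Given a profile of rankings with rational weights and a nonempty list $L$ of rankings, we can compute in polynomial time a ranking that satisfies DPP and satisfies FP for all proposals in $L$.*

If $L$ consists of the input rankings, then every group $S$ has a member whose distance to the output is at most the diameter of $S$ plus $(1-w(S))(k+1)$.

*Proof.* We use the following subroutine. Given finite sets $\Delta_h$ for the voters $h$, we can maximize $b(T)-|\bigcup_{h\in T}\Delta_h|$ over all $T$, with some voters forced into or out of $T$. This is the selection problem, which reduces to a minimum cut (Rhys, 1970). Below, $\Delta(x,y)$ denotes the set of pairs on which $x$ and $y$ differ.

**Step 1: Implementing Lemma 3.5.** For any $i\in S$, we have $\operatorname{dis}(S)=|\bigcup_{h\in S}\Delta(x_i,x_h)|$. To find a mergeable group, we run the subroutine for each choice of two members and one non-member.

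Case 1 splits an instance with $n$ voters into instances with $|S|\ge2$ and $n-|S|+1\ge2$ voters. The quantity $n-1$ is additive over this split, so there are at most $2n$ recursive calls. Shortest paths are found by swapping adjacent alternatives.

**Step 2: Implementing the greedy procedure.** In each round, we first maximize $\operatorname{val}(S,c)$ over $c\in L$. For this, it suffices to try the groups of all remaining voters within a given distance of $c$.

Next, we test whether $c$ represents $S$. For $i\in T$, we have
$$\operatorname{err}(T,c)=d(x_i,c)-\Big|\bigcup_{h\in T}\big(\Delta(x_i,x_h)\cap\Delta(x_i,c)\big)\Big|.$$
The subroutine therefore finds a nonempty $T\subseteq S$ with $\operatorname{err}(T,c)+b(T)>b(S)$ if one exists. In that case, we replace $(S,c)$ by $(T,c')$, where $c'$ is given by Lemma 3.6, and test again.

Each replacement increases the value. After a replacement we have $\operatorname{err}(S,c)=0$, so every further replacement strictly shrinks the group. After at most $n$ replacements, $c$ represents $S$, and the value of $(S,c)$ is at least that of every available group with a proposal from $L$. These are the only properties used in Steps 2 and 3 of the proof of Theorem 3.3. ∎

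## 6 Conclusions and Future Work

We have shown that the proportional averaging of two rankings extends exactly to all profiles and all groups. For binary issues, such guarantees exist precisely on the well-graded domains. For many alternatives, we have determined the optimal guarantee for every weight and radius.

The main question we leave open is whether a *core* ranking always exists. This would be a ranking $x$ for which no group $S$ has a proposal that is closer than $x$ to each member by more than $(1-w(S))(k+1)$ swaps. Such a ranking would satisfy FP and, by Lemma 3.6, DPP. Our greedy step compares all members with a common radius, so it does not settle this question.

We also do not know whether the multiplicative guarantee of Section 4 holds without an error term, or whether FP for all proposals can be achieved in polynomial time. Finally, it is open whether Pareto efficiency is compatible with both axioms at once.
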